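\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{a4wide}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\ft}{\mathfrak{t}}
\newcommand{\fl}{\mathfrak{l}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fu}{\mathfrak{u}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\Bx}{\mathcal{B}_x}
\newcommand{\red}{\mathrm{red}}
\DeclareMathOperator{\Hess}{Hess}
\DeclareMathOperator{\Gr}{Gr}

\begin{document}
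\title{The classification of smooth Hessenberg varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Hessenberg varieties, smoothness, torus-stable curves, Springer fibers}
\subjclass[2020]{Primary 14M15; Secondary 14L30, 17B08}

\begin{abstract}
De Mari, Procesi and Shayman proved that regular semisimple Hessenberg varieties are smooth. For other elements, smoothness has been decided only in special families. In this paper, we determine all pairs $(x,H)$, in every Lie type, for which the Hessenberg variety $\Hess(x,H)$ is smooth with its natural scheme structure. For indecomposable $H$ in the simply laced types, the only smooth ones are the regular semisimple Hessenberg varieties and the flag variety. With two root lengths there are exactly two more families, and one of them, in type $B$, has larger than expected dimension. We also decide the smoothness of the underlying reduced variety for all semisimple elements in all types, and for all matrices and all non-parabolic Hessenberg functions in type $A$.
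\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}\label{sec:intro}

Let $G$ be a simple complex algebraic group of adjoint type, with a Borel subgroup $B$ and a maximal torus $T\subseteq B$. Let $\g\supseteq\fb\supseteq\ft$ be their Lie algebras. A \emph{Hessenberg space} is a $B$-stable subspace $H\subseteq\g$ containing $\fb$. For $x\in\g$, the \emph{Hessenberg variety} is
\[
\Hess(x,H)=\{gB\in G/B\mid g^{-1}\cdot x\in H\},
\]
where the dot denotes the adjoint action. It is the zero locus of a section of the vector bundle $G\times_B(\g/H)$, and we always give it this scheme structure. The underlying reduced variety is written $\Hess(x,H)_{\red}$. Springer fibers, Peterson varieties and permutohedral varieties are all of this form.

De Mari, Procesi and Shayman~\cite{DPS} showed that $\Hess(x,H)$ is smooth when $x$ is regular semisimple. Which other Hessenberg varieties are smooth has been studied family by family. Tymoczko~\cite{Tym} asked whether all semisimple ones are smooth. Insko and Precup~\cite{IP} showed that they are not, and found the singular locus for the standard Hessenberg space. Singularities of Peterson varieties and of other regular Hessenberg varieties are treated in~\cite{IY,AI,IPW}. Hessenberg varieties of codimension one are studied in~\cite{EPS} in type $A$. In any type they are inverse images of hyperplane sections of the adjoint variety, whose discriminant is known~\cite{Tev}. To our knowledge, no answer for arbitrary $x$ and $H$ was available, even in type $A$.

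\medskip
Our goal is to give that answer. Let $\Phi\supseteq\Phi^+\supseteq\Delta$ be the roots, the positive roots and the simple roots, and let $W$ be the Weyl group. Let $x=x_s+x_n$ be the Jordan decomposition. After conjugating $x$, we assume that $x_s\in\ft$. Put
\[
I=\{\alpha\in\Phi^+\mid \g_{-\alpha}\not\subseteq H\},\qquad
\Psi=\{\alpha\in\Phi\mid\alpha(x_s)=0\},\qquad d_H=|\Phi^+\setminus I|.
\]
The number $d_H$ is the expected dimension of $\Hess(x,H)$. We call $H$ \emph{indecomposable} if $I\cap\Delta=\emptyset$. In this case $\Hess(x,H)$ is connected for every $x$.

\begin{theorem}\label{thm:main}
Let $H\neq\g$ be indecomposable and let $x\neq0$. Then $\Hess(x,H)$ is smooth if and only if one of the following holds.
\begin{enumerate}
\item $x$ is regular semisimple.
\item $\Phi$ has two root lengths, all roots in $\Psi$ are short, and all roots in $I$ are long.
\item $\Phi$ is of type $B_n$, $I=\{e_i+e_j\mid 1\le i<j\le n\}$, $x$ is semisimple, and $\Psi$ is of type $B_k$ with $2\le k<n$.
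\end{enumerate}
The dimension is $d_H$ in cases \textup{(1)} and \textup{(2)}, and $d_H+\binom k2$ in case \textup{(3)}.
\end{theorem}

In (1) and (2), the defining section is transverse to the zero section. Case (3) shows that transversality is not necessary for smoothness, and most of the work goes into ruling out other examples of excess dimension. Theorem~\ref{thm:main} follows from the next two results, which together cover all Hessenberg spaces.

\begin{theorem}\label{thm:nonss}
If $x$ is not semisimple, then $\Hess(x,H)$ is smooth if and only if $I\cap W\Psi=\emptyset$.
\end{theorem}

For $s\in\ft$, the torus $T$ acts on $\Hess(s,H)$. Let $\Gamma(s,H)$ be the graph formed by the $T$-fixed points and the $T$-stable curves.

\begin{theorem}\label{thm:ss}
For $s\in\ft$, the following statements are equivalent.
\begin{enumerate}
\item $\Hess(s,H)$ is smooth.
\item $\Hess(s,H)_{\red}$ is smooth.
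\item Every connected component of $\Hess(s,H)_{\red}$ is rationally smooth.
\item Every connected component of $\Gamma(s,H)$ is a regular graph.
\item The pair $(\Psi,I)$ avoids the rank two patterns of Definition~\ref{def:pattern}.
\end{enumerate}
\end{theorem}

\begin{corollary}\label{cor:ADE}
Suppose that $\Phi$ is simply laced, $H\neq\g$ and $x\neq0$. Then $\Hess(x,H)$ is smooth if and only if $x$ is regular semisimple, or $x$ is semisimple and $H$ is a parabolic subalgebra.
\end{corollary}

\medskip
A singular scheme may have a smooth reduction, and this happens for Hessenberg varieties (Example~\ref{ex:quadric}). In type $A$ it can happen only for parabolic $H$. Recall that Hessenberg spaces in type $A$ correspond to nondecreasing functions $h\colon[n]\to[n]$ with $h(i)\ge i$, and that $\Hess(x,h)$ consists of the flags with $xV_i\subseteq V_{h(i)}$ for all $i$. We call $h$ \emph{parabolic} if $h\circ h=h$.

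\begin{theorem}\label{thm:typeA}
Let $x$ be an $n\times n$ matrix and let $h$ be non-parabolic. Then $\Hess(x,h)_{\red}$ is smooth if and only if $x$ is scalar or has $n$ distinct eigenvalues.
\end{theorem}

\medskip
Section~\ref{sec:prelim} describes tangent spaces, restriction to centralizers, and the graph $\Gamma(s,H)$. Section~\ref{sec:smooth} contains the proofs of Theorems~\ref{thm:main}--\ref{thm:ss} and Corollary~\ref{cor:ADE}. We treat semisimple elements by counting $T$-stable curves, and nilpotent elements by showing that the excess bundle would be trivial. Theorem~\ref{thm:typeA} is proved in Section~\ref{sec:typeA}. Section~\ref{sec:questions} records what remains open for the reduced structure.

\section{Hessenberg varieties and torus actions}\label{sec:prelim}

We collect here the tools used later. Write $\fn=[\fb,\fb]$ and $M=Z_G(x_s)$. The group $M$ is a Levi subgroup with root system $\Psi$, so $\Psi=\Phi\cap\R\Psi$, and the centralizer $\g^x$ lies in its Lie algebra $\fm$.

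The set $I$ is an upper set for the usual order on $\Phi^+$. In particular, if $H\neq\g$, then $I$ contains the highest root, which is long. Put $J=\Delta\setminus I$, and let $\Phi_J$ and $W_J$ be the corresponding root subsystem and Weyl group. Then $\Phi^+\setminus I\subseteq\Phi_J$.

\subsection{Tangent spaces}
The orthogonal complement of $H$ for the Killing form is $H^\perp=\bigoplus_{\alpha\in I}\g_\alpha$. For $y=gB\in\Hess(x,H)$, put
\[
\fb_y=g\cdot\fb,\qquad H_y=g\cdot H,\qquad K_y=\g^x\cap H_y^\perp .
\]
The derivative at $y$ of the defining section is the map
\begin{equation}\label{eq:derivative}
\g/\fb_y\longrightarrow\g/H_y,\qquad \eta\longmapsto[x,\eta].
\end{equation}
Its kernel is the Zariski tangent space. Since $[x,\g]^\perp=\g^x$, its cokernel is dual to $K_y$. Hence
\begin{equation}\label{eq:tangent}
\dim T_y\Hess(x,H)=d_H+\dim K_y .
\end{equation}

\begin{lemma}\label{lem:basic}
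\begin{enumerate}
\item If $I\cap W\Psi=\emptyset$, then $K_y=0$ for all $y$, and $\Hess(x,H)$ is smooth of dimension $d_H$.
\item If $H$ is indecomposable, then $\Hess(x,H)$ is connected.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The set of points with $K_y\neq0$ is closed and stable under the torus $Z(M)^\circ$. If it is nonempty, it contains a fixed point, which has the form $y=mwB$ with $m\in M$ and $w\in W$. But then $K_y\subseteq m\cdot(\fm\cap wH^\perp)=0$, because $\Psi\cap wI=\emptyset$. So \eqref{eq:derivative} is surjective at every point.

(2) If $x\in\ft$ is regular, every connected component contains a $T$-fixed point, and $wB$ is joined to $ws_\alpha B$ by a curve in $\Hess(x,H)$ for all $w\in W$ and $\alpha\in\Delta$. Thus the general fiber of the proper surjection $G\times_BH\to\g$ is connected. The source is irreducible and the target is normal, so all fibers are connected.
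\end{proof}

\subsection{Restriction to centralizers}
Let $\sigma\in T$ fix $x$, and put $L=Z_G(\sigma)^\circ$. Let $\fl'$ be a simple ideal of its Lie algebra $\fl$, with root system $\Phi'$, and let $x'$ be the component of $x$ in $\fl'$. For $w\in W$, the space $H'=\fl'\cap wH$ is a Hessenberg space for the Borel subalgebra $\fl'\cap w\fb$. It equals $\fl'$ if and only if $\Phi'\cap wI=\emptyset$.

\begin{lemma}\label{lem:restriction}
If $\Hess(x,H)$ is smooth, then so is $\Hess(x',H')$. The same holds for the reduced varieties.
\end{lemma}

\begin{proof}
The fixed scheme of a diagonalizable group acting on a smooth scheme is smooth~\cite{Ive}. Thus $\Hess(x,H)^\sigma=\Hess(x,H)\cap(G/B)^\sigma$ is smooth under the first hypothesis, and its reduction is smooth under the second. The orbit $LwB/B$ is a connected component of $(G/B)^\sigma$. On this orbit the defining section takes values in the subbundle with fiber $\fl/(\fl\cap wH)$. Its zero scheme there is therefore the Hessenberg variety of $(x,\fl\cap wH)$ for $L$. This is a product of nonempty factors indexed by the simple ideals of $\fl$, and $\Hess(x',H')$ is one of them.
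\end{proof}

\subsection{The graph of a semisimple Hessenberg variety}
Let $x=s\in\ft$. The $T$-stable curves of $G/B$ through $wB$ are the closures $C(w,\alpha)$ of $wU_{-\alpha}B/B$, where $\alpha\in\Phi^+$ and $U_{-\alpha}$ is the root subgroup. The curve $C(w,\alpha)$ joins $wB$ to $ws_\alpha B$. The $U_{-\alpha}$-orbit of $w^{-1}s$ is $w^{-1}s+(w\alpha)(s)\,\g_{-\alpha}$, so
\begin{equation}\label{eq:curves}
C(w,\alpha)\subseteq\Hess(s,H)\quad\Longleftrightarrow\quad\alpha\notin I\ \text{ or }\ w\alpha\in\Psi .
\end{equation}
Hence $\Gamma(s,H)$ has vertex set $W$, and its connected components are the double cosets $W_\Psi wW_J$, where $W_\Psi$ is the Weyl group of $\Psi$. Comparing with \eqref{eq:tangent}, we get
\begin{equation}\label{eq:degree}
\deg(w)=d_H+|\Psi\cap wI|=\dim T_{wB}\Hess(s,H).
\end{equation}

\begin{lemma}[{\cite[Section~2]{Car}, \cite[Section~1.4]{Bri}}]\label{lem:curves}
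Let $Z\subseteq G/B$ be an irreducible closed $T$-stable subvariety. Each $T$-fixed point of $Z$ lies on at least $\dim Z$ of the $T$-stable curves in $Z$. Equality holds if $Z$ is rationally smooth.
\end{lemma}

\section{Smoothness}\label{sec:smooth}

In this section we treat semisimple elements, then nilpotent elements, and finally combine the two cases.

\subsection{Regularity and pattern avoidance}
By a \emph{plane} we mean a rank two subsystem $R\subseteq\Phi$ with $R=\Phi\cap\R R$. Its simple roots are taken with respect to $R\cap\Phi^+$.

\begin{definition}\label{def:pattern}
A \emph{pattern} for $(\Psi,I)$ consists of a plane $R$ whose two simple roots are not in $I$, a root $\beta\in R\cap I$, and an element $w\in W$ such that $R\cap w^{-1}\Psi=\{\pm\beta\}$.
\end{definition}

Every plane is conjugate to one spanned by two simple roots. The nodes of a given length form a connected subdiagram, and the two edges of a subdiagram of type $A_3$ give conjugate planes. Hence two irreducible planes with the same type and the same root lengths are conjugate. Moreover, roots of equal length in an irreducible plane are conjugate under its Weyl group.

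\begin{lemma}\label{lem:list}
Suppose that $I\cap\Delta=\emptyset$ and that $(\Psi,I)$ has no pattern. Then one of the following holds:
\begin{itemize}
\item[(a)] $\Psi=\Phi$;
\item[(b)] $I\cap W\Psi=\emptyset$;
\item[(c)] $\Phi$ is of type $B_n$, $I=\{e_i+e_j\mid i<j\}$, and $\Psi$ is of type $B_k$ with $2\le k<n$.
\end{itemize}
In these three cases, $|\Psi\cap wI|$ equals $|I|$, $0$ and $\binom k2$, respectively, for every $w\in W$.
\end{lemma}

\begin{proof}
The last assertion is immediate. Suppose that (a) and (b) fail. Then some root length occurs in both $I$ and $\Psi$. Choose any such length, and let $\beta$ have minimal height among the roots of $I$ of this length. Choose any $\alpha\in\Delta$ with $(\beta,\alpha)>0$. Since $\beta$ is not simple, $s_\alpha\beta\in\Phi^+\setminus I$. Let $R$ be the plane spanned by $\alpha$ and $\beta$, which is irreducible. One of its simple roots is $\alpha$, and the other is at most $s_\alpha\beta$. So neither lies in $I$.

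Since $\Psi=\Phi\cap\R\Psi$ and there is no pattern, $w\beta\in\Psi$ implies $wR\subseteq\Psi$. In other words:
\begin{itemize}
\item[$(*)$] a conjugate of $R$ that contains a root of $\Psi$ of the same length as $\beta$ is contained in $\Psi$.
\end{itemize}
If $R$ is of type $G_2$, this gives $\Psi=\Phi$, a contradiction.

Suppose that $R$ is of type $A_2$. Then $\Phi$ is not of type $G_2$. The set $\Phi_0$ of roots with the same length as $\beta$ is an irreducible root system spanning $\R\Phi$: it equals $\Phi$ or has type $D_m$ with $m\ge3$. The subset $\Psi\cap\Phi_0$ is nonempty and proper. So there are non-orthogonal roots $\gamma\in\Psi\cap\Phi_0$ and $\delta\in\Phi_0\setminus\Psi$. They span a plane conjugate to $R$, which contradicts $(*)$.

Thus $R$ is of type $B_2$ for all the choices made above. By $(*)$, $\Psi$ contains roots of both lengths, so $\beta$ may be chosen of any length occurring in $I$. In particular it may be chosen long. In types $C_n$ and $F_4$, the planes of type $B_2$ through a given long root span $\R\Phi$, and $(*)$ gives $\Psi=\Phi$. Hence $\Phi$ is of type $B_n$ with $n\ge3$.

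In this type the planes of type $B_2$ through a given short root span $\R\Phi$, so $I$ has no short root. Since $e_i-e_j\le e_i$, we get $I\subseteq\{e_i+e_j\}$. Write $\beta=e_i+e_j$ with $i<j$. If $j<n$, the choice $\alpha=e_j-e_{j+1}$ gives a plane of type $A_2$. If $j=n$ and $i<n-1$, so does $\alpha=e_i-e_{i+1}$. Therefore $\beta=e_{n-1}+e_n$, and $I$ contains all the roots $e_i+e_j$. Finally, by $(*)$, if $\Psi$ contains a root $\pm e_i\pm e_j$, then it contains $e_i$ and $e_j$. So $\Psi$ is spanned by some of the $e_i$, and (c) holds.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:ss}]
Put $Y=\Hess(s,H)$. The implications (1)$\implies$(2)$\implies$(3) are clear. A connected rationally smooth variety is irreducible, so (3)$\implies$(4) follows from Lemma~\ref{lem:curves}.

(4)$\implies$(1). Choose a cocharacter $\lambda$ of $T$ which is orthogonal to the roots in $\Psi$ and to no others. Let $U$ be the unipotent group with Lie algebra $\fu=\bigoplus_{\langle\lambda,\alpha\rangle>0}\g_\alpha$. Fix a component of $\Gamma(s,H)$, of degree $d$. It is stable under right multiplication by $W_J$, so it has a vertex $w$ with $\langle\lambda,w\alpha\rangle\le0$ for all $\alpha\in\Phi_J\cap\Phi^+$.

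No root of $\fu$ vanishes on $s$, so $u\mapsto u^{-1}\cdot s-s$ is an isomorphism of varieties $U\to\fu$. Hence
\[
U'=\{u\in U\mid uwB\in Y\}\cong\fu\cap wH .
\]
The set $U'$ is a union of cosets of the stabilizer $U\cap wBw^{-1}$. So $U'wB/B$ is irreducible of dimension
\[
\dim(\fu\cap wH)-\dim(\fu\cap w\fb)=|\{\alpha\in\Phi^+\setminus I\mid w\alpha\notin\Psi\}|=d-|\Psi|/2,
\]
by the choice of $w$ and \eqref{eq:curves}. The map $y\mapsto\lim_{t\to0}\lambda(t)y$ sends $MU'wB/B$ equivariantly onto $MwB/B$, which has dimension $|\Psi|/2$. It sends $U'wB/B$ to a point. Therefore the closure $Z$ of $MU'wB/B$ is an irreducible $T$-stable subvariety of $Y$ that contains $wB$ and has dimension at least $d$.

We now move along the graph as in the proof of \cite[Proposition~3.4]{HLP}. If a vertex $v$ of our component lies in $Z$, then by Lemma~\ref{lem:curves} all $d$ of the $T$-stable curves of $Y$ through $vB$ lie in $Z$. So the neighbors of $v$ lie in $Z$, and by induction all vertices of the component do. At each of them, \eqref{eq:degree} gives $\dim T_{vB}Y=d\le\dim_{vB}Y$. Thus $Y$ is smooth at every $T$-fixed point. Its singular locus is closed, $T$-stable and without fixed points, hence empty.

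(2)$\implies$(5). Suppose that $(R,\beta,w)$ is a pattern, and let $S\subseteq T$ be the identity component of the common kernel of the roots in $wR$. The variety $Z=(Y_{\red})^S$ is smooth and $T$-stable. For $u$ in the Weyl group $W_R$, the curve $C(wu,\alpha)$ lies in $Z$ if and only if $\alpha\in R$, and either $\alpha\notin I$ or $\alpha=\pm u^{-1}\beta$. The simple roots of $R$ are not in $I$, so all the points $wuB$ lie in one connected component of $Z$. The number of $T$-stable curves of $Z$ through $wuB$ is $|(R\cap\Phi^+)\setminus I|$ when $u^{-1}\beta$ is a simple root of $R$, and is larger by one when $u=e$. This contradicts Lemma~\ref{lem:curves}.

(5)$\implies$(4). Fix $w\in W$, and let $\Phi_1$ be an irreducible component of $\Phi_J$. Every plane of $\Phi_1$ is a plane of $\Phi$. So the pair $(w^{-1}\Psi\cap\Phi_1,\,I\cap\Phi_1)$ has no pattern in $\Phi_1$. By Lemma~\ref{lem:list}, the number $|w^{-1}\Psi\cap u(I\cap\Phi_1)|$ does not depend on $u\in W_J$. The set $I\setminus\Phi_J=\Phi^+\setminus\Phi_J$ is $W_J$-stable. Hence $\deg(wu)=\deg(w)$ by \eqref{eq:degree}. The degree is also invariant under left multiplication by $W_\Psi$, so it is constant on $W_\Psi wW_J$.
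\end{proof}

\begin{example}\label{ex:B}
Let $G=\mathrm{SO}_{2n+1}$ with $n\ge3$, and let $I=\{e_i+e_j\mid i<j\}$. Then $\Hess(x,H)$ is the inverse image of the locus of maximal isotropic subspaces $V$ with $(xV,V)=0$. This locus has expected dimension $n$. Let $x$ be semisimple of rank two, with image $\Pi$, so that $\Psi$ is of type $B_{n-1}$. The condition says that $V$ is orthogonal to a line in $\Pi$. This line is unique, because $\Pi$ is nondegenerate and the form has rank one on $V^\perp$. The resulting map to $\mathbb P(\Pi)$ has fibers of dimension $\binom n2$. So the locus, which is smooth by Theorem~\ref{thm:ss}, has dimension $\binom n2+1=n+\binom{n-1}2$.
\end{example}

\subsection{Nilpotent elements}
Let $x\neq0$ be nilpotent, and let $\Bx=\{y\in G/B\mid x\in\fb_y\}$ be its Springer fiber. This is the fixed locus of the group $\exp(\C x)$, and it lies in $\Hess(x,H)$ for every $H$. For $\alpha\in\Delta$, let $P_\alpha$ be the minimal parabolic subgroup, $L_\alpha$ its standard Levi subgroup, and $\fu_\alpha$ the nilradical of its Lie algebra. The \emph{$\alpha$-line} through $y=gB$ is $C_\alpha(y)=gP_\alpha/B$. We use the classical fact that any two points of $\Bx$ are joined by a chain of such lines contained in $\Bx$; see \cite[Chapter~6]{Hum}.

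Call $\alpha\in\Delta$ \emph{active} if some conjugate $z\in\fn$ of $x$ has a nonzero component $z_\alpha\in\g_\alpha$. Equivalently, $C_\alpha(y)\not\subseteq\Bx$ for some $y\in\Bx$. In that case $\exp(\C x)$ has a dense orbit on $C_\alpha(y)$.

\begin{lemma}\label{lem:active}
\begin{enumerate}
\item Some simple root is active.
\item If $\alpha$ is active, and $\alpha'\in\Delta$ is adjacent to $\alpha$ and not shorter than $\alpha$, then $\alpha'$ is active.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Otherwise $\Bx$ is a union of $\alpha$-lines for every $\alpha$. Then $\Bx=G/B$ and $x=0$.

(2) Let $z\in\fn$ be a conjugate of $x$ with $z_\alpha\neq0$. We may assume that $z_{\alpha'}=0$, that is, $z\in\fu_{\alpha'}$. The $L_{\alpha'}$-module $\fu_{\alpha'}$ has the two-dimensional irreducible summand $\g_\alpha\oplus\g_{\alpha+\alpha'}$. Acting by $L_{\alpha'}$, we can arrange that $z_\alpha=0$ and $z_{\alpha+\alpha'}\neq0$. Now $z\in\fu_\alpha$, and $z$ has a nonzero component in the irreducible $L_\alpha$-summand $\bigoplus_{j\ge0}\g_{\alpha'+j\alpha}$. Hence some $L_\alpha$-conjugate of $z$ has a nonzero component in $\g_{\alpha'}$.
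\end{proof}

We need one more known fact. In an adjoint group of type $B$, $C$, $F_4$ or $G_2$, every non-regular nilpotent element is fixed by a semisimple element $\sigma\neq1$. Indeed, the centralizer of a non-distinguished element contains a nontrivial torus, and in these types the centralizer of a distinguished non-regular element is disconnected \cite[Sections~6.1, 8.2 and~8.4]{CM}.

\begin{proposition}\label{prop:nilpotent}
If $x\neq0$ is nilpotent and $H\neq\g$, then $\Hess(x,H)$ is not smooth.
\end{proposition}

\begin{proof}
We use induction on $\dim\g$. Suppose that $Y=\Hess(x,H)$ is smooth.

\smallskip\noindent\emph{Step 1: $H$ is indecomposable.}
Suppose that $\alpha\in I\cap\Delta$. Then $H$ lies in the maximal parabolic subalgebra $\fp$ with simple roots $\Delta\setminus\{\alpha\}$. The fundamental weight of $\alpha$ extends to a character $\varpi$ of $\fp$, and $\varphi(gB)=\varpi(g^{-1}\cdot x)$ is a regular function on the scheme $Y$. It vanishes at every closed point, because $\varpi$ vanishes on the nilpotent elements of $\fp$. Since $Y$ is reduced, $\varphi=0$.

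After conjugating $x$, choose an $\mathfrak{sl}_2$-triple $(x,a,f)$ with $a\in\ft$ dominant. Then $x\in\fn$ and $[x,f]=a\in H$. By \eqref{eq:derivative}, $f$ defines a tangent vector to $Y$ at $eB$. The derivative of $\varphi$ along it is $\varpi(a)$. This is positive, since $a$ is dominant and nonzero and $\Phi$ is irreducible. We have a contradiction.

\smallskip\noindent\emph{Step 2: every simple root is active.}
This is clear if $x$ is regular, and follows from Lemma~\ref{lem:active} if $\Phi$ is simply laced. In the remaining cases it suffices, by Lemma~\ref{lem:active}(2), to find an active short root.

After conjugating $x$, choose $\sigma\neq1$ in $T$ fixing $x$, and put $L=Z_G(\sigma)^\circ\neq G$. Let $\fl'$ be a simple ideal of $\fl$ in which $x$ has a nonzero component, and let $\Phi'$ be its root system. Lemma~\ref{lem:restriction} and the induction hypothesis give $\Phi'\cap wI=\emptyset$ for all $w\in W$. As $I$ contains a long root, all roots in $\Phi'$ are short.

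Apply Lemma~\ref{lem:active}(1) to $\fl'$. After conjugating by $L$, we have $x\in\fl\cap\fn$ and $x_\gamma\neq0$ for some simple root $\gamma$ of $L$ that lies in $\Phi'$. Take a real point of $\ker\gamma\subseteq\ft$ at which the other simple roots of $L$ are positive and no root in $\Phi\setminus\{\pm\gamma\}$ vanishes. Move it slightly to the side $\gamma>0$. The resulting positive system of $\Phi$ contains that of $L$ and has $\gamma$ as a simple root. Conjugating it to $\Phi^+$, we obtain an active short root.

\smallskip\noindent\emph{Step 3: the space $K_y$ does not depend on $y$.}
By Step~1 and Lemma~\ref{lem:basic}(2), $Y$ is connected. By \eqref{eq:tangent}, $k=\dim K_y$ is constant, so we have a morphism
\[
\kappa\colon Y\longrightarrow\Gr(k,\g^x),\qquad y\longmapsto K_y .
\]
For $y\in\Bx$, the highest root space of $\fb_y$ lies in $K_y$, so $k\ge1$. The group $\exp(\C x)$ preserves $Y$ and acts trivially on $\g^x$. Hence $\kappa$ is constant on the closure of each of its orbits.

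Fix $\alpha\in\Delta$. Since $H$ contains the Lie algebra of $P_\alpha$, we have $C_\alpha(y)\subseteq Y$ for every $y\in\Bx$. These lines form a connected family, so $\kappa^*\mathcal O(1)$ has the same degree on all of them. By Step~2, one of them is an orbit closure. So the degree is zero, and $\kappa$ is constant on each of these lines. It follows that $\kappa$ is constant on $\Bx$. Every orbit closure of $\exp(\C x)$ contains a fixed point and hence meets $\Bx$. Therefore $\kappa$ is constant.

\smallskip\noindent\emph{Step 4: the contradiction.}
Put $\mathcal E=G\times_B(\g/H)$, and let $N$ be the normal bundle of $Y$ in $G/B$. The excess bundle $\mathcal E|_Y/N$ is the cokernel of \eqref{eq:derivative}, so it is dual to the bundle with fibers $K_y$. By Step~3 it is trivial of rank $k\ge1$. The excess intersection formula \cite[Sections~6.3 and~14.1]{Ful} gives
\[
c_{\mathrm{top}}(\mathcal E)\cap[G/B]=i_*\bigl(c_k(\mathcal E|_Y/N)\cap[Y]\bigr)=0,
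\]
where $i$ is the inclusion of $Y$. By Lemma~\ref{lem:basic}(1), the left side is also the class of $\Hess(s,H)$ for a regular element $s\in\ft$. The class of a nonempty subvariety of a projective variety is nonzero, so we have a contradiction.
\end{proof}

\subsection{Arbitrary elements}

\begin{proof}[Proof of Theorem~\ref{thm:nonss}]
The condition is sufficient by Lemma~\ref{lem:basic}(1). Conversely, suppose that $Y=\Hess(x,H)$ is smooth. We have $M=Z_G(\sigma)^\circ$ for a general $\sigma\in Z(M)^\circ$. Let $\Psi'$ be the root system of a simple ideal of $\fm$ in which $x_n$ has a nonzero component. At least one such ideal exists. Lemma~\ref{lem:restriction} and Proposition~\ref{prop:nilpotent} show that
\begin{equation}\label{eq:factor}
I\cap W\Psi'=\emptyset
\end{equation}
for each of them. If $I$ contained a simple root, it would contain the highest root of each length, since these have full support. This would contradict \eqref{eq:factor}. So $H$ is indecomposable and $Y$ is connected.

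Given $w\in W$, choose $m\in M$ with $m^{-1}\cdot x_n\in w\fb$, and put $y=mwB\in Y$. The space
\[
\fm\cap H_y^\perp=m\cdot\bigoplus_{\alpha\in\Psi\cap wI}\g_\alpha
\]
contains $K_y$. By \eqref{eq:factor}, it lies in the sum of those simple ideals of $\fm$ in which $x_n$ has component zero. So it commutes with $x$ and equals $K_y$. Now \eqref{eq:tangent} gives $\dim Y=d_H+|\Psi\cap wI|$ for all $w$. Thus $\Gamma(x_s,H)$ is regular, and by Theorem~\ref{thm:ss} one of the cases of Lemma~\ref{lem:list} holds. Case (b) is the desired conclusion. In cases (a) and (c), $\Psi$ is irreducible, so $\Psi=\Psi'$ and the conclusion is \eqref{eq:factor}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Since $I$ contains a long root, the condition $I\cap W\Psi=\emptyset$ holds if and only if (1) or (2) holds. If $x$ is not semisimple, the assertion is therefore Theorem~\ref{thm:nonss}. If $x$ is semisimple, then $\Psi\neq\Phi$, and the assertion follows from Theorem~\ref{thm:ss} and Lemma~\ref{lem:list}. The dimensions are given by Lemma~\ref{lem:basic}(1) and \eqref{eq:degree}.
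\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:ADE}]
All roots are conjugate, so by Theorem~\ref{thm:nonss} we may assume that $x$ is semisimple. The space $H$ is a parabolic subalgebra if and only if $I\cap\Phi_J=\emptyset$. If this holds or $\Psi=\emptyset$, there is no pattern.

Otherwise let $\beta$ be minimal in $I\cap\Phi_J$. It is the sum of two positive roots outside $I$, which are the simple roots of a plane $R$ of type $A_2$. Since $\emptyset\neq\Psi\neq\Phi$, there are non-orthogonal roots $\gamma\in\Psi$ and $\delta\notin\Psi$. Some $w\in W$ sends $\beta$ to $\gamma$ and $R$ to the plane spanned by $\gamma$ and $\delta$. Then $(R,\beta,w)$ is a pattern, and Theorem~\ref{thm:ss} completes the proof.
\end{proof}

\section{Hessenberg varieties in type \texorpdfstring{$A$}{A}}\label{sec:typeA}

We now turn to the reduced structure and prove Theorem~\ref{thm:typeA}. The following lemma holds in all types. It is a consequence of the reducedness of indecomposable regular Hessenberg varieties, proved by Abe, Fujita and Zeng~\cite{AFZ}. We include a short argument.

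\begin{lemma}\label{lem:regular}
Let $x$ be regular and let $H$ be indecomposable. If $\Hess(x,H)_{\red}$ is smooth, then $\Hess(x,H)$ is smooth.
\end{lemma}

\begin{proof}
Let $f$ be a sum of nonzero root vectors, one for each negative simple root. By Kostant's theorem~\cite{Kos}, we may assume that $x\in f+\fb\subseteq H$. If $\xi\in\g^x\cap\fn$, then the component of $\xi$ of lowest height commutes with $f$. Since $\operatorname{ad}f$ is injective on $\fn$, we get $\xi=0$. So $K_{eB}=0$, and $\Hess(x,H)$ is smooth of dimension $d_H$ at $eB$. Its reduction is smooth and connected, hence irreducible. Thus $\Hess(x,H)$ is a generically reduced local complete intersection, and so it is reduced.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:typeA}]
The condition is sufficient by Lemma~\ref{lem:basic}(1), the scalar case being trivial. Suppose that $x$ is not scalar and has a repeated eigenvalue. We show that $Y=\Hess(x,h)_{\red}$ is singular. Since $h$ is not parabolic, there are indices $p<q<r$ with $q\le h(p)<r\le h(q)$.

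Let $x'$ be a direct sum of some Jordan blocks of $x$, of total size $m\ge3$. Let $S\subseteq[n]$ be a set of size $m$ containing $p$, $q$ and $r$. Keeping only the rows and columns in $S$ turns the Hessenberg space of $h$ into that of a non-parabolic Hessenberg function $h'$ on $[m]$. Apply Lemma~\ref{lem:restriction} to the element $\sigma$ that acts by $1$ on the chosen blocks and by $2$ on the others. We see that it suffices to show that $\Hess(x',h')_{\red}$ is singular.

We can choose $x'$ to be a single block of size at least three, or a non-scalar $3\times3$ matrix with a repeated eigenvalue, or a sum of two blocks of size two. Replace $(x,h)$ by $(x',h')$. After subtracting a scalar from $x$, we are in one of three cases.

\smallskip\noindent\textbf{Case 1. $x$ is regular with at most two distinct eigenvalues.}
For a flag in $Y$, the subspace $V_i$ is $x$-stable whenever $h(i)=i$. A regular matrix has finitely many stable subspaces. So $Y$ is a disjoint union of products of reduced Hessenberg varieties, attached to regular subquotients of $x$ and to the indecomposable diagonal blocks of $h$. One of these blocks is non-parabolic, and so has size at least three. The corresponding subquotient is regular with at most two eigenvalues, hence not semisimple. That factor is singular by Lemma~\ref{lem:regular} and Theorem~\ref{thm:main}.

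\smallskip\noindent\textbf{Case 2. $n=3$ and $x$ has rank one.}
Here $h=(2,3,3)$, and $Y$ is the union of the distinct surfaces $\{V_1\subseteq\ker x\}$ and $\{\operatorname{im}x\subseteq V_2\}$. It is connected and reducible, hence singular.

\smallskip\noindent\textbf{Case 3. $n=4$ and $x$ is nilpotent of Jordan type $(2,2)$.}
There are six non-parabolic functions $h$. Passing to dual flags exchanges $(2,3,3,4)$ with $(1,3,4,4)$, and $(2,4,4,4)$ with $(3,3,4,4)$. The other two are $(2,3,4,4)$ and $(3,4,4,4)$. So we may assume that $h(3)=4$ and $h(i)=3$ for some $i\in\{1,2\}$. Let $\{i,j\}=\{1,2\}$, and take $x=E_{i3}+E_{j4}$. For $g=1+aE_{3i}+bE_{4i}$, we compute
\[
g^{-1}xg=x+a(E_{ii}-E_{33})+b(E_{ji}-E_{43})-a^2E_{3i}-ab\,E_{4i}.
\]
All terms except the last lie in the Hessenberg space. So, in the chart of lower unitriangular matrices, $Y$ contains the lines $a=0$ and $b=0$. Its tangent space at the origin therefore contains $E_{3i}$ and $E_{4i}$.

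On this chart, let $F(g)$ be the $(4,i)$ entry of $g^{-1}xg$. The function $F$ vanishes on $Y$. It has no linear term, because the fourth row and the $i$th column of $x$ are zero. If $Y$ were smooth at the origin, the quadratic part of $F$ would vanish on its tangent space. But this quadratic part takes the value $-ab$ at $aE_{3i}+bE_{4i}$. Hence $Y$ is singular.
\end{proof}

\section{Further questions}\label{sec:questions}

Theorems~\ref{thm:nonss} and~\ref{thm:ss} decide the smoothness of $\Hess(x,H)$ for all pairs $(x,H)$. For $\Hess(x,H)_{\red}$, we have decided it when $x$ is semisimple, when $x$ is regular and $H$ is indecomposable, and in type $A$ when $H$ is not parabolic. In these cases the two notions of smoothness agree. In general they do not.

\begin{example}\label{ex:quadric}
Let $\g=\mathfrak{sp}_{2n}$ with $n\ge2$ and symplectic form $\omega$, and let $I=\{2e_1\}$. Then $\Hess(x,H)$ is the inverse image of the quadric $\omega(v,xv)=0$ in $\mathbb P^{2n-1}$. For $x\neq0$, it is smooth exactly when $x$ is invertible, in agreement with Theorem~\ref{thm:main}. If $x$ has rank one, the quadric is a double hyperplane, so $\Hess(x,H)_{\red}$ is smooth although $\Hess(x,H)$ is not.
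\end{example}

\begin{question}
Which non-reduced Hessenberg varieties have a smooth reduction? If $\Phi$ is of type $D$ or $E$, must $H$ be parabolic, as it is in type $A$?
\end{question}

\end{document}
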